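\documentclass[11pt]{amsart}

\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Bounded Ratios and Ingleton's Inequality]
{Bounded Ratios of Lorentzian Polynomials\\ and Ingleton's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Gan, Liu, Wang, and Wu proved that quadratic derivatives account for all
bounded ratios of Lorentzian polynomials, on every $M$-convex support, exactly
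when $n\leq3$, $d=2$, or $(n,d)=(4,3)$. We give a simpler proof. The equality
cases come from one linear programming criterion. The counterexamples come from
one inequality of Ingleton type, and we certify them by checking that two small
matrices are diagonally dominant. No description of the quadratic bounded ratios
is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main theorem}

The \emph{Alexandrov--Fenchel} inequality compares two products of coefficients
of a volume polynomial. It holds more generally for the \emph{Lorentzian
polynomials} of Br\"and\'en and Huh \cite{BH}, and one would like to know all
inequalities of this shape that hold on that class.

Huang, Huh, Soskin, and Wang \cite{HHSW} studied this problem in degree two,
where they described the \emph{bounded ratios} in terms of the cut cone. In
higher degree, the cone of bounded ratios is dual to the set of $M$-convex
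functions. This is due to Bathija, Rohatgi, and Soskin \cite[Theorem~A]{BRS} for
full support and to Baldi and Kummer \cite[Corollary~1.2]{BK} for arbitrary
support.

The easiest way to produce a bounded ratio in higher degree is to evaluate a
quadratic one on a derivative. Such ratios generate all others in three
variables \cite[Theorem~3.6]{I}. For full support, this was found independently
in \cite[Corollary~3.23 and Theorem~8.3]{BRS}, together with the case of
four-variable cubics. Chen, Gan, Liu, Wang, and Wu \cite{II} then settled the
question for all degrees and numbers of variables.

To state their result, let $S$ be a nonempty $M$-convex subset of
$\Delta_n^d=\{\alpha\in\mathbb Z_{\geq0}^n:\alpha_1+\cdots+\alpha_n=d\}$, and
let $\cL(S)$ be the set of Lorentzian polynomials
\begin{equation}\label{eq:f}
 f(\mathbf x)=\sum_{\alpha\in S}\frac{c_\alpha}{\alpha!}\,\mathbf x^\alpha,
 \qquad c_\alpha>0.
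\end{equation}
A vector $w\in\R^S$ belongs to $\BR(S)$ if
$R_w(f)=\prod_{\alpha\in S}c_\alpha^{w_\alpha}$ is bounded above on $\cL(S)$.
The bounded ratios of the quadratic derivatives generate a subcone $K(S)$. When
$S=\Delta_n^d$, we write $\cL(n,d)$, $\BR(n,d)$, and $K(n,d)$. Precise
definitions appear in Section~\ref{sec:prelim}.

\begin{maintheorem}[{\cite[Theorem~1]{II}}]\label{thm:main}
Let $n\geq1$ and $d\geq2$. If
\[
 n\leq3,\quad d=2,\quad\text{or}\quad(n,d)=(4,3),
\]
then $\BR(S)=K(S)$ for every nonempty $M$-convex $S\subseteq\Delta_n^d$. In all
other cases, $K(n,d)\subsetneq\BR(n,d)$.
\end{maintheorem}

We give a simpler proof of this theorem. The main change concerns the
counterexamples. In \cite{II}, two different ratios are bounded by explicit
factorizations. Two separating functions are then tested against the triangular
and pentagonal generators found in \cite{HHSW}, and further arguments raise the
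degree and the number of variables. We bound a single expression, modeled on
Ingleton's inequality \cite{Ingleton}, and we replace the generators by a
diagonal dominance test. The test does not see unused variables, so it covers
all remaining pairs $(n,d)$ directly.

For the equality cases we keep the duality argument of \cite{I,II}. Here the
ternary theorem follows at once from a general criterion, with no list of
quadratic supports. For four-variable cubics we use the splitting idea of
\cite[Lemma~3.8]{II}, but only on the full simplex; a truncation takes care of
missing points. Apart from Farkas' lemma and the Hessian characterization of
Lorentzian polynomials, the only result we use without proof is the quadratic
case of \cite[Theorem~3.14]{BH}.

Section~\ref{sec:prelim} sets up the criterion and deduces the case $n\leq3$.
Section~\ref{sec:cubics} applies it to four-variable cubics.
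Section~\ref{sec:counter} constructs the counterexamples and finishes the proof.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lorentzian polynomials and bounded ratios}

We write $\N=\mathbb Z_{\geq0}$, $[n]=\{1,\ldots,n\}$, and
$|\alpha|=\sum_i\alpha_i$. The standard bases of $\R^n$ and $\R^S$ are $(e_i)$
and $(\varepsilon_\alpha)$, and
$\langle w,\nu\rangle=\sum_{\alpha\in S}w_\alpha\nu(\alpha)$.

A set $S\subseteq\Delta_n^d$ is \emph{$M$-convex} if, whenever
$\alpha,\alpha'\in S$ and $\alpha_i>\alpha'_i$, some $j$ with
$\alpha_j<\alpha'_j$ satisfies $\alpha-e_i+e_j\in S$ and
$\alpha'+e_i-e_j\in S$. From now on, $S$ is nonempty and $M$-convex, and
$d\geq2$. We put $c_\alpha=0$ for $\alpha\notin S$. By
\cite[Theorem~2.25]{BH}, which we take as the definition, the polynomial
\eqref{eq:f} is \emph{Lorentzian} exactly when each matrix
\[
 H_\beta=(c_{\beta+e_i+e_j})_{i,j\in[n]},\qquad \beta\in\Delta_n^{d-2},
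\]
has at most one positive eigenvalue.

The matrix $H_\beta$ is the Hessian of $\partial^\beta f$. This derivative has
support $S_\beta=\{\eta\in\Delta_n^2:\beta+\eta\in S\}$, which inherits the
exchange property from $S$. Hence $\partial^\beta f\in\cL(S_\beta)$ whenever
$f\in\cL(S)$ and $S_\beta\neq\varnothing$.

\begin{definition}
Let $\iota_\beta:\R^{S_\beta}\to\R^S$ be the linear map sending
$\varepsilon_\eta$ to $\varepsilon_{\beta+\eta}$. The cone $K(S)$ consists of
the finite sums of vectors $\iota_\beta(v)$ with $S_\beta\neq\varnothing$ and
$v\in\BR(S_\beta)$.
\end{definition}

Since $R_{\iota_\beta(v)}(f)=R_v(\partial^\beta f)$, we have
$K(S)\subseteq\BR(S)$. For $d=2$ the two cones are the same by definition.

Every upper bound in this paper comes from the following known inequality; see
\cite[Lemma~5.15]{BHKL} and, for mixed areas, \cite{AS}. We include a proof,
which allows repeated indices.

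\begin{lemma}\label{lem:fourpoint}
Let $P=(p_{ij})$ be a symmetric matrix with nonnegative entries and at most one
positive eigenvalue. For all indices $i,j,k,\ell$, one has
\[
 p_{ij}p_{k\ell}\leq4\max\{p_{ik}p_{j\ell},\,p_{i\ell}p_{jk}\}.
\]
\end{lemma}

\begin{proof}
For $\lambda,\mu>0$, put $x=\lambda e_i+\lambda^{-1}e_j$ and
$y=\mu e_k+\mu^{-1}e_\ell$. Then $x^{\mathsf T}Px\geq2p_{ij}$ and
$y^{\mathsf T}Py\geq2p_{k\ell}$. The Gram matrix of $x,y$ with respect to $P$
has nonnegative diagonal and is not positive definite, so its determinant is at
most zero. Therefore
\[
 2\sqrt{p_{ij}p_{k\ell}}\leq x^{\mathsf T}Py
 =\lambda\mu\,p_{ik}+\frac{p_{j\ell}}{\lambda\mu}
  +\frac\lambda\mu\,p_{i\ell}+\frac\mu\lambda\,p_{jk}.
\]
The numbers $\lambda\mu$ and $\lambda/\mu$ vary independently over the positive
reals. The infimum of the right side is thus
$2\sqrt{p_{ik}p_{j\ell}}+2\sqrt{p_{i\ell}p_{jk}}$.
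\end{proof}

\subsection{Exchange inequalities}

We extend a function $\nu:S\to\R$ by $+\infty$ outside $S$ and write
\[
 \nu_\beta(ij|k\ell)=\nu(\beta+e_i+e_j)+\nu(\beta+e_k+e_\ell).
\]

\begin{definition}
The function $\nu$ is \emph{locally $M$-convex} on $S$ if
\begin{equation}\label{eq:exchange}
 \nu_\beta(ij|k\ell)\geq
 \min\{\nu_\beta(ik|j\ell),\,\nu_\beta(i\ell|jk)\}
\end{equation}
for all $\beta\in\Delta_n^{d-2}$ and all $i,j,k,\ell\in[n]$, distinct or not.
\end{definition}

For fixed $\beta$, these inequalities are the exchange axiom
\cite[Section~6.1]{Murota} for the function $\eta\mapsto\nu(\beta+\eta)$ on
$\Delta_n^2$ to be $M$-convex.

The inequality \eqref{eq:exchange} is automatic if its left side is infinite or
if $\{i,j\}$ meets $\{k,\ell\}$. Otherwise its right side is finite, because $S$
is $M$-convex, and it has one of three types, depending only on $S$ and the
indices.
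\begin{enumerate}[(a)]
\item One has $i=j$ or $k=\ell$, so the two terms of the minimum coincide.
\item The indices are distinct, and exactly one term of the minimum is finite.
\item The indices are distinct, and both terms are finite. The six points
involved then lie in $S$, and we say that $S$ \emph{contains an octahedron}.
\end{enumerate}
Inequalities of types (a) and (b) are linear in $\nu$. We denote by
$C(S)\subseteq\R^S$ the polyhedral cone that they define. A linear function of
$\alpha$ adds the same amount to all three terms of \eqref{eq:exchange}. Hence
it is locally $M$-convex, and adding it preserves $C(S)$.

The next lemma is the easy half of the duality in \cite{BRS,BK}.

\begin{lemma}\label{lem:necessary}
If $\nu$ is locally $M$-convex on $S$ and $w\in\BR(S)$, then
$\langle w,\nu\rangle\geq0$.
\end{lemma}

\begin{proof}
In degree two, \cite[Theorem~3.14]{BH} states that if
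$\mu:\Delta_n^2\to\R\cup\{\infty\}$ is $M$-convex and $t>0$, then the matrix
$(e^{-t\mu(e_i+e_j)})_{i,j}$ has at most one positive eigenvalue. Applying this
for each $\beta$, we see that the coefficients $c_\alpha=e^{-t\nu(\alpha)}$
define some $f_t\in\cL(S)$. So $R_w(f_t)=e^{-t\langle w,\nu\rangle}$ stays
bounded as $t\to\infty$.
\end{proof}

\subsection{A criterion for equality}

The two lemmas combine as follows.

\begin{proposition}\label{prop:criterion}
Suppose that every element of $C(S)$ is a finite sum of locally $M$-convex
functions on $S$. Then $\BR(S)=K(S)$. In particular, equality holds if $S$
contains no octahedron, and hence whenever $n\leq3$.
\end{proposition}

\begin{proof}
After possibly swapping $k$ and $\ell$, an inequality of type (a) or (b) reads
$\langle g,\nu\rangle\geq0$, where
\[
 g=\varepsilon_{\beta+e_i+e_j}+\varepsilon_{\beta+e_k+e_\ell}
  -\varepsilon_{\beta+e_i+e_k}-\varepsilon_{\beta+e_j+e_\ell}\in\R^S.
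\]
Let $P$ be the Hessian of any element of $\cL(S_\beta)$. The product
$p_{i\ell}p_{jk}$ equals $p_{ik}p_{j\ell}$ in type (a) and vanishes in type (b).
Lemma~\ref{lem:fourpoint} gives $p_{ij}p_{k\ell}/(p_{ik}p_{j\ell})\leq4$, so
$g\in K(S)$.

Now let $w\in\BR(S)$. By the hypothesis and Lemma~\ref{lem:necessary}, $w$ is
nonnegative on $C(S)$. By Farkas' lemma, $w$ is a nonnegative combination of the
vectors $g$, so $w\in K(S)$.

If $S$ contains no octahedron, there are no inequalities of type (c), and every
element of $C(S)$ is itself locally $M$-convex.
\end{proof}

\section{Equality for cubics in four variables}\label{sec:cubics}

This section is devoted to the last equality case.

\begin{theorem}\label{thm:cubics}
If $S\subseteq\Delta_4^3$ is nonempty and $M$-convex, then $\BR(S)=K(S)$.
\end{theorem}

\subsection{The full simplex}

Put $z_i=(1,1,1,1)-e_i$. We call a function
$\nu:\Delta_4^3\to\R\cup\{\infty\}$ \emph{normalized} if it vanishes at
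$z_1,\ldots,z_4$. Its other values are
\[
 s_{ij}=\nu(2e_i+e_j)\quad(i\neq j),\qquad r_i=\nu(3e_i).
\]
Let $\{i,j,k,\ell\}=[4]$. For $\beta=e_\ell,e_j,e_i$, the inequality
$\nu_\beta(ii|jk)\geq\nu_\beta(ij|ik)$ becomes, after relabeling, the first,
second, and third of
\begin{equation}\label{eq:linear}
 s_{ij}\geq0,\qquad s_{ij}\leq s_{ik}+s_{ji},\qquad s_{ij}+s_{ik}\leq r_i.
\end{equation}
The exchange inequalities with four distinct indices and $\beta=e_i$ become
\begin{equation}\label{eq:octahedral}
 s_{ij}\geq\min\{s_{ik},s_{i\ell}\}.
\end{equation}
When $\nu$ is finite, the inequality for $(ii|jj)$ is the sum of those for
$(ii|jk)$ and $(jj|ik)$. Thus a finite normalized function is locally $M$-convex
on $\Delta_4^3$ exactly when it satisfies \eqref{eq:linear} and
\eqref{eq:octahedral} for all labelings.

The splitting in the next lemma is that of \cite[Lemma~3.8]{II}, written as a
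matrix identity.

\begin{lemma}\label{lem:split}
Suppose that $\nu:\Delta_4^3\to\R$ is normalized and satisfies
\eqref{eq:linear}. Then $\nu$ is a finite sum of normalized locally $M$-convex
functions $h$ on $\Delta_4^3$ with the following property. For each $i$, any
$k\neq i$ that minimizes $\nu(2e_i+e_k)$ also minimizes $h(2e_i+e_k)$.
\end{lemma}

\begin{proof}
For $m\in\R^4$ and a $4\times4$ matrix $U=(u_{ij})$, let $h_{m,U}$ be the
normalized function with values
\[
 h_{m,U}(2e_i+e_j)=m_i+u_{ij}\quad(i\neq j),\qquad
 h_{m,U}(3e_i)=2m_i+\sum_{j=1}^4u_{ij}.
\]
It depends linearly on $(m,U)$. It satisfies \eqref{eq:linear} provided that
\begin{equation}\label{eq:admissible}
 m_i\geq0,\qquad 0\leq u_{ij}\leq m_j+u_{ji}\qquad\text{for all }i,j.
\end{equation}
If, in addition, each row of $U$ has at most one nonzero entry, then
$\min\{u_{ik},u_{i\ell}\}=0$. In that case \eqref{eq:octahedral} also holds, and
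$h_{m,U}$ is locally $M$-convex.

For the given $\nu$, take $m_i=\min_{j\neq i}s_{ij}$ and $u_{ij}=s_{ij}-m_i$ for
$j\neq i$. Let $u_{ii}$ be $r_i$ minus the sum of the two largest $s_{ij}$. Then
$\nu=h_{m,U}$, and all these numbers are nonnegative by \eqref{eq:linear}. If
$i\neq j$ and $u_{ij}>0$, then $m_i=s_{ik}$ for some $k\neq j$, so
$u_{ij}=s_{ij}-s_{ik}\leq s_{ji}=m_j+u_{ji}$. Hence \eqref{eq:admissible} holds.

Write $U=T+V$ with $t_{ij}=\min\{u_{ij},u_{ji}\}$. Then $T$ is symmetric and
nonnegative, and $0\leq v_{ij}\leq m_j$. Let $T^{ij}$ keep only the entries
$(i,j)$ and $(j,i)$ of $T$, and let $V^j$ keep only column $j$ of $V$. We obtain
\[
 (m,U)=\sum_{i\leq j}(0,T^{ij})+\sum_j(m_je_j,V^j).
\]
Every pair on the right satisfies \eqref{eq:admissible} and has at most one
nonzero entry in each row. This gives the required summands. Finally, if $k$
minimizes $s_{ik}$, then $u_{ik}=0$. The entry $(i,k)$ is then zero in every
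summand, which proves the last assertion.
\end{proof}

\subsection{Arbitrary supports}

The first two paragraphs of the following proof correspond to
\cite[Lemmas~3.4 and~3.5]{II}. The rest reduces to the full simplex.

\begin{proof}[Proof of Theorem~\ref{thm:cubics}]
By Proposition~\ref{prop:criterion}, we may assume that $S$ contains an
octahedron, say with $\beta=e_i$. Then $z_k\in S$ for all $k\neq i$. Suppose
first that $\alpha_i\geq1$ for every $\alpha\in S$. For $j\neq i$, the quadratic
form of $H_{e_j}$ vanishes on the hyperplane $x_i=0$, so it has at most one
positive eigenvalue whatever the coefficients are. The only condition on $f$ is
therefore $\partial_if\in\cL(S_{e_i})$. As $S=e_i+S_{e_i}$, we get
$\BR(S)=\iota_{e_i}(\BR(S_{e_i}))\subseteq K(S)$.

Otherwise, some $\alpha\in S$ has $\alpha_i=0$. Either $\alpha=z_i$, or
$\alpha_k\geq2$ for some $k\neq i$. In the second case, $k$ is the only
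coordinate in which $\alpha$ exceeds $z_k$, so exchange at coordinate $i$ gives
$z_i=z_k-e_i+e_k\in S$. Thus $S$ contains all of $z_1,\ldots,z_4$.

We now verify the hypothesis of Proposition~\ref{prop:criterion}. Let
$\nu\in C(S)$. Since $z_1,\ldots,z_4$ form a basis of $\R^4$, we may subtract a
linear function and assume that $\nu$ is normalized. It satisfies
\eqref{eq:linear}, with infinite values outside $S$, because each of these
inequalities is automatic or of type (a). Choose $L>0$ larger than all finite
values of $\nu$, and truncate:
\[
 s_{ij}\longmapsto\min\{s_{ij},L\},\qquad r_i\longmapsto\min\{r_i,2L\}.
\]
Truncation preserves \eqref{eq:linear}, and the resulting finite function
$\tilde\nu$ agrees with $\nu$ on $S$. We decompose $\tilde\nu$ by
Lemma~\ref{lem:split}.

It remains to show that the restriction of each summand $h$ to $S$ is locally
$M$-convex on $S$. Inequalities of types (a) and (c) involve only points of $S$,
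so they are inherited from $\Delta_4^3$. By \eqref{eq:octahedral}, one of type
(b) has the form
\[
 h(2e_i+e_j)\geq h(2e_i+e_k),
\]
where these two points lie in $S$ and $2e_i+e_\ell$ does not. This inequality
holds for $\nu\in C(S)$, and $\tilde\nu(2e_i+e_\ell)=L$. Hence $k$ minimizes
$\tilde\nu(2e_i+e_k)$. By Lemma~\ref{lem:split}, it also minimizes
$h(2e_i+e_k)$, as required.
\end{proof}

\section{Counterexamples from Ingleton's inequality}\label{sec:counter}

In this section the support is full and $n\geq4$. We drop the last coordinate,
which identifies $\Delta_n^d$ with $\{\alpha\in\N^{n-1}:|\alpha|\leq d\}$ and
$e_n$ with $0$. For $i,j<n$, we use the differences
\[
 D_i\varphi(\alpha)=\varphi(\alpha+e_i)-\varphi(\alpha),\qquad D_{ij}=D_iD_j.
\]
They are defined for $|\alpha|\leq d-1$ and $|\alpha|\leq d-2$, respectively.

\subsection{An inequality of Ingleton type}

One family of ratios serves for all the counterexamples.

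\begin{lemma}\label{lem:ingleton}
Suppose that $\kappa\in\{1,2\}$ and $d\geq\kappa+2$. Let $a,b\in[n-1]$, possibly
equal, and put $\gamma=(\kappa-1)(e_1+e_2)$. Then the vector $w$ defined by
\begin{equation}\label{eq:w}
 \langle w,\varphi\rangle
 =D_{12}\varphi(\gamma)+D_{ab}\varphi(\kappa e_1)+D_{ab}\varphi(\kappa e_2)
  +D_a\varphi(\gamma)-D_a\varphi(e_b)
\end{equation}
belongs to $\BR(n,d)$.
\end{lemma}

\begin{proof}
Since $2\kappa\leq\kappa+2\leq d$, all the differences in \eqref{eq:w} and below
are defined. For $f\in\cL(n,d)$, put $\varphi(\alpha)=-\log c_\alpha$, so that
$\log R_w(f)=-\langle w,\varphi\rangle$. We write $A\lesssim B$ if $A-B$ is
bounded above independently of $f$. Lemma~\ref{lem:fourpoint}, applied to
$H_\beta$ with indices $(i,j,n,n)$ and to $H_\gamma$ with indices $(1,2,a,n)$,
gives
\begin{equation}\label{eq:two}
 0\lesssim D_{ij}\varphi(\beta),\qquad
 \min\{D_{1a}\varphi(\gamma),D_{2a}\varphi(\gamma)\}
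 \lesssim D_{12}\varphi(\gamma).
\end{equation}
By the first inequality, $D_a\varphi(\alpha)\lesssim D_a\varphi(\alpha')$
whenever $\alpha\leq\alpha'$ coordinatewise. Let $i\in\{1,2\}$ attain the
minimum in the second. Using $e_b\leq\kappa e_i+e_b$ and
$\kappa e_i\leq\gamma+e_i$, we find
\begin{align*}
 D_a\varphi(e_b)
 &\lesssim D_a\varphi(\kappa e_i+e_b)
  =D_a\varphi(\kappa e_i)+D_{ab}\varphi(\kappa e_i)\\
 &\lesssim D_a\varphi(\gamma+e_i)+D_{ab}\varphi(\kappa e_i)
  =D_a\varphi(\gamma)+D_{ia}\varphi(\gamma)+D_{ab}\varphi(\kappa e_i)\\
 &\lesssim D_a\varphi(\gamma)+D_{12}\varphi(\gamma)+D_{ab}\varphi(\kappa e_i).
\end{align*}
The one remaining term of \eqref{eq:w} is bounded below by \eqref{eq:two}. Hence
$0\lesssim\langle w,\varphi\rangle$.
\end{proof}

To explain the name, take $\kappa=1$ and $(a,b)=(3,4)$, and index the
coefficients at zero-one vectors by subsets $A\subseteq[4]$. Then
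\[
 R_w(f)=\frac{c_3\,c_4\,c_{12}\,c_{134}\,c_{234}}
             {c_{13}\,c_{14}\,c_{23}\,c_{24}\,c_{34}}.
\]
Ingleton's inequality \cite{Ingleton} says that this expression is at most one
when $\log c_A$ is the dimension of $\sum_{i\in A}W_i$ for subspaces
$W_1,\ldots,W_4$ of a finite-dimensional space. Hall and Johnson \cite{HJ}
showed that it is bounded on principal minors of positive definite matrices; see
also \cite{BB}. Their proof likewise selects the better of two symmetric
estimates, as do the proofs in \cite[Section~4]{II}.

\subsection{Diagonally dominant second differences}

We call a symmetric matrix $G$ \emph{dominant} if its off-diagonal entries are
nonnegative and $G_{ii}\geq\sum_{j\neq i}G_{ij}$ for every $i$. The following
test rests on the standard decomposition of such a matrix into nonnegative
matrices of rank one, due to Kaykobad \cite{Kaykobad}.

\begin{lemma}\label{lem:dominant}
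Let $\nu:\Delta_n^d\to\R$. Suppose that the matrix $(D_{ij}\nu(\beta))_{i,j<n}$
is dominant whenever $|\beta|\leq d-2$. Then $\langle u,\nu\rangle\geq0$ for
every $u\in K(n,d)$.
\end{lemma}

\begin{proof}
Fix $\beta$ and call this matrix $G$. For $|\eta|\leq2$, Newton's formula shows
that $\nu(\beta+\eta)$ is an affine function of $\eta$ plus
\[
 \sum_{i<j}G_{ij}\eta_i\eta_j+\sum_iG_{ii}\binom{\eta_i}2
 =\sum_{i<j}G_{ij}\binom{\eta_i+\eta_j}2
  +\sum_i\Bigl(G_{ii}-\sum_{j\neq i}G_{ij}\Bigr)\binom{\eta_i}2.
\]
The right side is a nonnegative combination of functions $\chi_A$ on
$\Delta_n^2$, where $\chi_A(e_i+e_j)$ is $1$ if $i,j\in A$ and $0$ otherwise.
Each $\chi_A$ is locally $M$-convex. Indeed, the three terms in
\eqref{eq:exchange} are equal unless exactly two of the four indices, counted
with multiplicity, lie in $A$. In that case they are $1,0,0$ in some order.
Affine functions are locally $M$-convex as well. Lemma~\ref{lem:necessary} now
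gives $\langle\iota_\beta(v),\nu\rangle\geq0$ for every $v\in\BR(n,2)$.
\end{proof}

To show that $K(n,d)\neq\BR(n,d)$, it is therefore enough to find a function
$\nu$ that passes this test and makes \eqref{eq:w} negative. A coordinate on
which $\nu$ does not depend contributes a zero row and column, and we omit it.

\subsection{Cubics in at least five variables}

The first function comes from the V\'amos polymatroid, the standard example that
violates Ingleton's inequality. We interpolate the negative of its rank function
on sets of size at most three, up to a linear term, and add squares to enlarge
the diagonal.

\begin{theorem}\label{thm:five}
For $n\geq5$, one has $K(n,3)\subsetneq\BR(n,3)$.
\end{theorem}

\begin{proof}
Take $\kappa=1$ and $(a,b)=(3,4)$ in Lemma~\ref{lem:ingleton}, and let
\[
 \nu(\alpha)=(\alpha_1+\alpha_2)(\alpha_3+\alpha_4)
 +(1-\alpha_1-\alpha_2)\alpha_3\alpha_4
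 +2(\alpha_1^2+\alpha_2^2+\alpha_3^2+\alpha_4^2).
\]
Its second differences at $\beta$ form the matrix
\[
 \begin{pmatrix}
 4&0&1-\beta_4&1-\beta_3\\
 0&4&1-\beta_4&1-\beta_3\\
 1-\beta_4&1-\beta_4&4&1-\beta_1-\beta_2\\
 1-\beta_3&1-\beta_3&1-\beta_1-\beta_2&4
 \end{pmatrix}.
\]
For $|\beta|\leq1$, every off-diagonal entry is $0$ or $1$, so the matrix is
dominant. On the other hand,
\[
 \langle w,\nu\rangle
 =D_{12}\nu(0)+D_{34}\nu(e_1)+D_{34}\nu(e_2)-D_{34}\nu(0)=-1.
\]
Lemma~\ref{lem:dominant} gives $w\notin K(n,3)$.
\end{proof}

\subsection{Degree at least four}

The second function is a variant of the one in \cite[Theorem~4.2]{II}. That
function is perturbed at a single point. Perturbing along a ray instead makes
the second differences dominant everywhere. We write $t_+=\max\{t,0\}$ and use
$\one$ for indicators.

\begin{theorem}\label{thm:four}
For $n\geq4$ and $d\geq4$, one has $K(n,d)\subsetneq\BR(n,d)$.
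\end{theorem}

\begin{proof}
Take $\kappa=2$ and $a=b=3$ in Lemma~\ref{lem:ingleton}. Denoting the first
three coordinates by $x,y,z$, let
\[
 \nu(x,y,z)=(x+z-2)_++(y+z-2)_++\one_{x=0}\one_{y=0}\one_{z\geq2}.
\]
On $\N$, the function $(t-2)_+$ has second difference $\one_{t=1}$. The first
and second differences of $\one_{t=0}$ are $-\one_{t=0}$ and $\one_{t=0}$, and
those of $\one_{t\geq2}$ are $\one_{t=1}$ and $\one_{t=0}-\one_{t=1}$. Hence the
second differences of $\nu$ at $(x,y,z)$ form the matrix
\[
 \begin{pmatrix}
 X+Z&Z&X-E_1\\
 Z&Y+Z&Y-E_1\\
 X-E_1&Y-E_1&X+Y+E_0-E_1
 \end{pmatrix},
\]
where
\[
 X=\one_{x+z=1},\quad Y=\one_{y+z=1},\quad
 Z=\one_{x=y=0,\;z\geq2},\quad E_t=\one_{x=y=0,\;z=t}.
\]
The off-diagonal entries are nonnegative, since $E_1\leq\min\{X,Y\}$. The
diagonal entries exceed the off-diagonal row sums by $E_1$, $E_1$, and
$E_0+E_1$. So the matrix is dominant at every point.

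All five indicators vanish at $(1,1,0)$, $(2,0,0)$, and $(0,2,0)$. The three
second differences in \eqref{eq:w} are therefore zero, and
\[
 \langle w,\nu\rangle=D_3\nu(1,1,0)-D_3\nu(0,0,1)=0-1=-1.
\]
Lemma~\ref{lem:dominant} gives $w\notin K(n,d)$.
\end{proof}

All cases of the classification are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equality holds for $d=2$ by definition, for $n\leq3$ by
Proposition~\ref{prop:criterion}, and for $(n,d)=(4,3)$ by
Theorem~\ref{thm:cubics}. Any other pair is covered by Theorem~\ref{thm:five} if
$d=3$ and by Theorem~\ref{thm:four} if $d\geq4$.
\end{proof}

\end{document}
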